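\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fil}{\mathsf{F}}
\newcommand{\VG}{\mathcal{VG}}
\newcommand{\grVG}{\mathsf{VG}^{\bullet}}
\newcommand{\AOT}{\mathsf{AOT}}
\newcommand{\wA}{\widetilde{A}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

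\title[Oriented matroids and smoothings]
{Recognition of oriented matroids by smoothings of graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The graded Varchenko--Gelfand (VG) algebra of an oriented matroid
belongs to a larger family of commutative algebras, obtained by putting
weights on the circuits of a matroid. The family also contains the
Artinian Orlik--Terao algebras. We prove that deformation theory singles
out the oriented matroids in this family. For a connected matroid, in
characteristic different from $2$, the weights can be rescaled to an
orientation if and only if the algebra has a centrally symmetric
smoothing, and if and only if it has a nonzero first-order deformation
of degree $-2$.

We also show that the filtered VG algebra is the only reduced symmetric
filtered algebra with the given associated graded algebra. This recovers
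the filtered algebra directly from the graded one for every oriented
matroid, and answers a question of Yagi and Yoshinaga outside
characteristic $2$. Finally, an Artinian Orlik--Terao algebra is
isomorphic to a graded VG algebra only if its matroid is regular, and
for a class of arrangements including the type $B$ Coxeter arrangements
of rank at least $3$ it has no smoothing at all.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The functions on the chambers of a real arrangement $\A$ form an algebra
$\VG(\A)$, filtered by the degree in the Heaviside functions \cite{vg}.
The construction extends to oriented matroids \cite{gr}. The associated
graded algebra $\grVG(\A)$ is the cohomology ring of the complement
$M_3(\A)$ of $\A\otimes\R^3$ \cite{mos}. It has generators $e_i$ and
relations
\begin{equation}
\label{eq:rel}
e_i^2=0,\qquad
r_C:=\sum_{i\in C}c^C_i\,e_{C\setminus i}=0,
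\end{equation}
where $C$ runs over the circuits, $c^C\in\{\pm1\}^C$ is the signed
circuit, and $e_S=\prod_{i\in S}e_i$ \cite{cor}.

Yagi and Yoshinaga \cite{yy} asked how much of the oriented structure
survives in this ring when the characteristic is not $2$. They recovered
the oriented matroid for arrangements generic in codimension $2$, and
conjectured that this is always possible. Liu \cite{liu} disproved the
conjecture with two arrangements related by a Cremona transformation.
Thus the graded algebra does not always know \emph{which} oriented
matroid it comes from. We show that it always knows \emph{that} it comes
from one, and that it contains the topes and their filtration.

To make the first assertion precise, let $K$ be an algebraically closed
field of characteristic different from $2$, and allow arbitrary weights
$c^C_i\in K^\times$ in \eqref{eq:rel}. Denote the resulting algebra by
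$A(M,c)$, where $M$ is the underlying matroid. We call $c$
\emph{admissible} if $A(M,c)$ has the same dimension as the
Orlik--Solomon algebra of $M$. Orientations are admissible. So are the
coefficients of the linear dependences of an arrangement over $K$, which
give the Artinian Orlik--Terao algebra \cite{ot}, and more generally the
weights of the commutative $\chi$-algebras of Forge and Las Vergnas
\cite{fl}. There are also admissible systems of signs that violate the
oriented matroid axioms (Example \ref{ex:bad}). We call $c$
\emph{orientable} if it becomes an orientation of $M$ after rescaling
the generators.

\begin{theorem}[proved in \S\ref{subsec:proofmain}]
\label{thm:main}
Let $M$ be a connected simple matroid, let $c$ be admissible, and put
$A=A(M,c)$. The following are equivalent.
\begin{itemize}
\item[$(1)$] $c$ is orientable.
\item[$(2)$] $A\simeq\gr B$ for a reduced symmetric filtered algebra $B$.
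\item[$(3)$] $A$ has a symmetric smoothing.
\item[$(4)$] $A$ has a nonzero first-order deformation of degree $-2$,
that is, $T^1(A)_{-2}\neq0$.
\end{itemize}
\end{theorem}

Here ``symmetric'' means that the involution $e_i\mapsto-e_i$ is required
to extend (see \S\ref{subsec:def}). Conditions $(2)$--$(4)$ refer only to
the abstract graded algebra, and $(4)$ is a linear condition. In the
proof, the signs arise from taking square roots in the deformed relations
$x_i^2=u_it$, and the circuit elimination axiom arises from flatness.

The algebra $B$ in $(2)$ turns out to be unique. This answers
\cite[Question 5.6]{yy} in characteristic different from $2$, with no
assumption of genericity or realizability.

\begin{theorem}[Theorem \ref{thm:direct}, Corollary \ref{cor:iso}]
\label{thm:intro2}
Let $R$ be an integral domain of characteristic different from $2$, and
let $\M$ and $\M'$ be simple oriented matroids. The filtered algebra
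$\VG(\M)_R$ can be recovered directly from the graded algebra
$\grVG(\M)_R$. Moreover, $\grVG(\M)_R\simeq\grVG(\M')_R$ as graded
algebras if and only if $\VG(\M)_\Z\simeq\VG(\M')_\Z$ as filtered rings.
\end{theorem}

For the Artinian Orlik--Terao algebra $\AOT(\A)$, the symmetry assumption
can often be removed.

\begin{theorem}[Corollary \ref{cor:regular}, Theorem \ref{thm:nonsm}]
\label{thm:intro3}
Let $\A$ be a complex arrangement.
\begin{itemize}
\item[$(1)$] $\AOT(\A)$ is isomorphic to the graded VG algebra of some
oriented matroid if and only if the matroid of $\A$ is regular.
\item[$(2)$] If $\A$ satisfies the conditions of Theorem \ref{thm:nonsm},
then $\AOT(\A)$ is not smoothable. This applies to the reflection
arrangements of $G(r,1,n)$ for all $r\geq2$ and $n\geq3$.
\end{itemize}
\end{theorem}

We do not prove that the symmetry assumption in Theorem \ref{thm:main}
can be removed in general, and we do not treat characteristic $2$
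(see \S\ref{subsec:conc}).

The closest precedent for Theorem \ref{thm:main} that we know is
combinatorial: Las Vergnas \cite{lv} compared weakly oriented and
oriented matroids by counting acyclic reorientations. The implication
$(1)\Rightarrow(2)$ and the form of the deformed relations go back to
\cite{vg,gr,mos}, and the ``if'' part of Theorem \ref{thm:intro3} (1) is
well known. The new points are the converse implications and the
uniqueness. Deducing non-smoothability from the absence of deformations
of negative degree is the method of Iarrobino--Emsalem \cite{ie} and
Jelisiejew \cite{jel}.

In \S\ref{sec:prel}, we collect the basic properties of $A(M,c)$ and fix
the terminology for deformations. In \S\ref{sec:recog}, we determine the
shape of an even deformation and prove Theorem \ref{thm:main}. In
\S\ref{sec:filt}, we reconstruct the filtered VG algebra. In
\S\ref{sec:aot}, we treat Artinian Orlik--Terao algebras.

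\section{Preliminaries}
\label{sec:prel}

Throughout, $K$ is algebraically closed of characteristic different from
$2$, algebras are commutative, and $M$ is a loopless matroid on a finite
set $E$. Parallel elements are allowed, since they appear in
contractions. We refer to \cite{ox,om} for matroids and oriented
matroids.

\subsection{Algebras of weighted circuits}
\label{subsec:weights}

A \emph{weighting} $c$ assigns to each circuit $C$ a vector
$c^C\in(K^\times)^C$, defined up to a scalar. We write $c_i$ when $C$ is
understood. Let $I\subset K[e_i\mid i\in E]$ be the ideal generated by
the elements \eqref{eq:rel}, and put $A(M,c)=K[e]/I$. We often write
$A(M)$ or $A$. Rescaling the generators multiplies $c^C_i$ by a factor
that depends only on $i$.

Fix a linear order on $E$. A broken circuit is a circuit with its least
element removed, and an NBC set is a set containing no broken circuit.
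The number $\nu(M)$ of NBC sets does not depend on the order. Since
$e_ir_C=c_ie_C$ modulo the squares, the monomials of dependent sets
vanish in $A$. The relation $r_C$ rewrites a broken circuit using
smaller indices. Hence the NBC monomials span $A$.

\begin{definition}
The weighting $c$ is \emph{admissible} if $\dim A(M,c)=\nu(M)$.
Equivalently, the NBC monomials form a basis for every order on $E$.
\end{definition}

A weighting restricts to $M|S$ for $S\subset E$. Suppose that $M/z$ is
loopless. For each circuit $D$ of $M/z$, exactly one of $D$ and $D\cup z$
is a circuit of $M$, and we give $D$ the restriction of its weights. The
following facts are familiar for $\chi$-algebras \cite{fl,cf}.

\begin{proposition}
\label{prop:basic}
Let $c$ be admissible and put $A=A(M)$.
\begin{itemize}
\item[$(1)$] $A=\bigoplus_XA^X$, where $X$ runs over the flats and $A^X$
is spanned by the $e_S$ with $\cl(S)=X$. The summand $A^X$ lies in degree
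$\rank X$.
\item[$(2)$] Every restriction of $c$ is admissible, and $A(M|S)\to A$ is
injective. In particular, $e_S\neq0$ if $S$ is independent.
\item[$(3)$] The annihilator of $e_i$ is $e_iA$, and
$e_iA\subset\bigoplus_{X\ni i}A^X$.
\item[$(4)$] If $M/z$ is loopless, then its weighting is admissible, and
multiplication by $e_z$ induces an isomorphism
$A(M/z)\simeq A/A(M\setminus z)$ of $A(M\setminus z)$-modules.
\end{itemize}
\end{proposition}

\begin{proof}
$(1)$ Modulo the squares, all nonzero terms of $e_Sr_C$ have closure
$\cl(S\cup C)$.

$(2)$ Choose an order in which $S$ comes first. Then the NBC sets of
$M|S$ are NBC sets of $M$.

$(3)$ Choose an order in which $i$ comes first. A set $S\not\ni i$ is NBC
if and only if $S\cup i$ is. Hence $A$ is free over $K[e_i]/(e_i^2)$.

$(4)$ The quotient is generated by $e_z$. Let $D$ be a circuit of $M/z$.
Either $r_D=0$ in $A$, or $0=r_{D\cup z}=e_zr_D+c_ze_D$. In both cases
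$e_zr_D\in A(M\setminus z)$, so the map is well defined and surjective.
Its source has dimension at most $\nu(M/z)$, and its target has dimension
$\nu(M)-\nu(M\setminus z)=\nu(M/z)$.
\end{proof}

By $(4)$, there is an $A(M\setminus z)$-linear \emph{residue map}
$\rho_z:A\to A(M/z)$ of degree $-1$, with $\rho_z(e_z)=1$ and kernel
$A(M\setminus z)$.

\subsection{Filtered and graded VG algebras}
\label{subsec:vg}

Let $\M$ be a simple oriented matroid with underlying matroid $M$ and
tope set $\T\subset\{\pm1\}^E$. Then $\#\T=\nu(M)$
\cite[Theorem 4.6.1]{om}. Let $s_i:\T\to\{\pm1\}$ be the coordinate
functions, and let $h_i=(1+s_i)/2$ be the Heaviside functions, with
values in $\{0,1\}$. For a commutative ring $R$, put $\VG(\M)_R=R^\T$,
and let $\Fil^p_R$ be the span of the products of at most $p$ of the
$h_i$. The associated graded algebra is $\grVG(\M)_R$.

\begin{proposition}[\cite{vg,gr,cor}]
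\label{prop:vg}
The NBC monomials of degree at most $p$ in the $h_i$ form an $R$-basis of
$\Fil^p_R$. The algebra $\grVG(\M)_R$ has the presentation
\eqref{eq:rel}, with the signed circuits as weights.
\end{proposition}

Indeed, the $h_i$ generate $R^\T$ and satisfy $h_i^2=h_i$. For a signed
circuit, the function
$\prod_{C^+}h_i\prod_{C^-}(h_i-1)-\prod_{C^+}(h_i-1)\prod_{C^-}h_i$
vanishes on $\T$, and its leading form is $r_C$. So the NBC monomials
span each $\Fil^p_R$, and they are independent because there are $\#\T$
of them. In particular, for a subring $R\subset R'$,
\begin{equation}
\label{eq:sat}
\Fil^p_R=R^\T\cap\Fil^p_{R'}.
\end{equation}

\subsection{Deformations and smoothings}
\label{subsec:def}

Let $\iota$ be the involution of $A$ acting by $(-1)^d$ in degree $d$.

\begin{definition}
\begin{itemize}
\item[$(1)$] A filtered algebra $B$ with $\gr B=A$ is \emph{symmetric} if
it is equipped with a filtered involution inducing $\iota$. (Filtrations
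are increasing and exhaustive, with $\Fil^{-1}=0$.)
\item[$(2)$] A \emph{smoothing} of $A$ is a finite free $K[[s]]$-algebra
$\mathcal B$ with $\mathcal B/s\mathcal B=A$ and geometrically reduced
generic fiber. It is \emph{symmetric} if it has a $K[[s]]$-algebra
involution inducing $\iota$.
\item[$(3)$] Let $\Lambda$ be $K[t]$ or $K[t]/(t^2)$, with $\deg t=2$.
An \emph{even deformation} of $A$ over $\Lambda$ is a finite free graded
$\Lambda$-algebra $\wA$ with $\wA/t\wA=A$.
\end{itemize}
\end{definition}

For example, $\VG(\M)_K$ is reduced, and the antipodal map of $\T$ makes
it symmetric. A symmetric filtered algebra $B$ gives an even deformation
over $K[t]$, its \emph{Rees algebra}: $\wA_d$ is the $(-1)^d$-eigenspace
of $\Fil^dB$, and $t$ is the element $1\in\wA_2$. We have
$\wA/(t-1)=B$.

When $M$ is simple, even deformations over $K[t]/(t^2)$ correspond to the
elements of
\[
T^1(A)_{-2}=\Hom_{K[e]}(I,A)_{-2}.
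\]
The homomorphism $\psi$ corresponds to the relations $f=t\,\psi(f)$ for
$f\in I$ \cite[Proposition 2.3]{har}.

\section{From smoothings to oriented matroids}
\label{sec:recog}

In this section, $c$ is admissible and $A=A(M,c)$.

\subsection{The shape of an even deformation}
\label{subsec:shape}

Fix a circuit $C$ with $k$ elements and put $y_i=e_i/c_i$ for $i\in C$.
For $S\subset C$, let $\sigma_j(S)$ be the $j$-th elementary symmetric
polynomial in the $y_i$ with $i\in S$, where $\sigma_j=0$ for $j<0$. Then
$r_C$ is a nonzero multiple of $\sigma_{k-1}(C)$. In the polynomial ring
we have
\begin{equation}
\label{eq:syz}
y_i\,\sigma_{k-1}(C)-y_i^2\,\sigma_{k-2}(C\setminus i)=\sigma_k(C)
\qquad(i\in C).
\end{equation}
The right-hand side does not depend on $i$. The next lemma extracts the
consequences of this fact.

\begin{lemma}
\label{lem:key}
\begin{itemize}
\item[$(1)$] Let $L\in A_d$ with $d\leq k-3$. If $y_iL$ is independent of
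$i\in C$, then $L=0$.
\item[$(2)$] Let $L\in A_{k-3}$ and $v_i\in K$. If
$y_iL-v_i\,\sigma_{k-2}(C\setminus i)$ is independent of $i\in C$, then
the $v_i$ have a common value $v$, and $L=-v\,\sigma_{k-3}(C)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(1)$ By Proposition \ref{prop:basic} (1) and (3), an element killed by
all $y_j$ with $j\in C$ has components only on flats containing $C$. If
it is homogeneous of degree less than $k-1$, it is therefore zero. The
common value $N=y_iL$ has degree at most $k-2$ and satisfies
$y_jN=y_j^2L=0$. Hence $N=0$. Then $L$ itself is killed by all $y_j$, so
$L=0$.

$(2)$ Take $i\neq j$ in $C$, and put $D=C\setminus\{i,j\}$. The flat
$\cl(D)$ contains neither $i$ nor $j$. The components of the $i$-th and
$j$-th expressions on this flat are $-v_i\prod_{l\in D}y_l$ and
$-v_j\prod_{l\in D}y_l$. The product is nonzero, so $v_i=v_j$. Since
\[
y_i\,\sigma_{k-3}(C)+\sigma_{k-2}(C\setminus i)=\sigma_{k-2}(C)
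\quad\text{in }A,
\]
part $(1)$ applies to $L+v\,\sigma_{k-3}(C)$.
\end{proof}

Let $\wA$ be an even deformation of $A$. Since $\wA_1=A_1$, each $e_i$
has a unique homogeneous lift $x_i$, and
\begin{equation}
\label{eq:u}
x_i^2=u_it\qquad\text{for some }u_i\in K.
\end{equation}
In $\wA$ we use the notation $y_i=x_i/c_i$. For an indeterminate $w$,
put
\[
P_C=\frac{\prod_{C}(y_i+w)-\prod_{C}(y_i-w)}{2w},\qquad
Q_C=\frac{\prod_{C}(y_i+w)+\prod_{C}(y_i-w)}{2}.
\]
These are polynomials in $w^2$ and the $y_i$, and
$P_C=\sigma_{k-1}(C)+w^2\sigma_{k-3}(C)+\cdots$.

\begin{proposition}
\label{prop:shape}
For every circuit $C$, the number $v_C=u_i/c_i^2$ is independent of
$i\in C$. Substituting $w^2=v_Ct$ in $P_C$, we have
\[
\wA=\Lambda[x_i\mid i\in E]\big/\big(x_i^2-u_it,\ P_C\big).
\]
In particular, $\wA$ is determined by $u=(u_i)$. If $M$ is connected,
then either $u=0$ or all $u_i$ are nonzero.
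\end{proposition}

\begin{proof}
Write $\sigma_{k-1}(C)=t\widetilde L$ in $\wA$, and let $L\in A_{k-3}$ be
the class of $\widetilde L$. By \eqref{eq:syz} and the freeness of $\wA$,
the hypothesis of Lemma \ref{lem:key} (2) holds with $v_i=u_i/c_i^2$.
This proves the first assertion, and the last one follows from it.

Now $y_i^2=w^2$ for all $i\in C$. Since $y_i(y_i\pm w)=\pm w(y_i\pm w)$,
we get $y_iP_C=Q_C$ for all $i\in C$. Suppose that $P_C\neq0$ in $\wA$.
Write $P_C=t^j\widetilde N$, where $j\geq1$ and the class
$N\in A_{k-1-2j}$ of $\widetilde N$ is nonzero. By freeness, $y_iN$ is
independent of $i$. This contradicts Lemma \ref{lem:key} (1).

Thus $\wA$ is a quotient of the algebra in the statement. The latter is
spanned over $\Lambda$ by the NBC monomials, by the graded Nakayama
lemma. These monomials form a basis of $\wA$, so the two algebras agree.
\end{proof}

\subsection{Flatness and circuit elimination}
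\label{subsec:elim}

We use the following form of the circuit axioms. Two distinct circuits
form a \emph{modular pair} if their union $S$ has rank $\#S-2$.

\begin{proposition}[Las Vergnas; {\cite[Theorem 3.6.1]{om}}, \cite{del}]
\label{prop:modular}
Suppose that a pair of opposite sign vectors is given on each circuit of
$M$. They are the signed circuits of an oriented matroid if and only if
the following holds. Whenever the supports of $X$ and $Y$ form a modular
pair and $X_g=-Y_g\neq0$, there is a signed circuit $Z$ with $Z_g=0$ and
$Z_f\in\{0,X_f,Y_f\}$ for all $f$.
\end{proposition}

The union $S$ of a modular pair has a simple structure. The dual of $M|S$
is loopless of rank $2$. Its parallel classes $S_1,\dots,S_m$ partition
$S$, and the circuits of $M|S$ are the sets $S\setminus S_j$.

\begin{proposition}
\label{prop:elim}
Suppose that $A$ has an even deformation over $\Lambda=K[t]/(t^2)$ with
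$u_i\neq0$ for all $i$. Then $c$ is orientable.
\end{proposition}

\begin{proof}
Rescale the generators so that all $u_i=1$. By Proposition
\ref{prop:shape}, $c_i^2$ is constant on each circuit, so we may take
$c^C\in\{\pm1\}^C$. Call a loopless matroid $N$ with an admissible
weighting by signs \emph{liftable} if
\[
\wA(N):=\Lambda[x]/(x_i^2-t,\ P_C),\qquad w^2=t,
\]
is free over $\Lambda$. By Proposition \ref{prop:shape}, $M$ is liftable.

\smallskip
\emph{Step 1: liftability passes to restrictions and to loopless
contractions.}
In any case, $\wA(N)$ is spanned by the NBC monomials, and they form a
basis if $N$ is liftable. Order a subset $S$ first. The NBC monomials of
$N|S$ then map to part of a basis of $\wA(N)$. Hence $N|S$ is liftable,
and $\wA(N|S)$ is a direct summand of $\wA(N)$ as a $\Lambda$-module.

It follows that $\wA(N)/\wA(N\setminus z)$ is free of rank $\nu(N/z)$. As
an $\wA(N\setminus z)$-module, it is generated by $x_z$. Let $D$ be a
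circuit of $N/z$. Either $P_D=0$ in $\wA(N)$, or
\[
0=P_{D\cup z}=y_zP_D+Q_D.
\]
In both cases $x_zP_D\in\wA(N\setminus z)$. So $\wA(N/z)$ surjects onto a
free module of rank $\nu(N/z)$. Being spanned by $\nu(N/z)$ elements, it
is free.

\smallskip
\emph{Step 2: elements lying in only one of the two circuits.}
Let $X,Y,g$ be as in Proposition \ref{prop:modular}. Number the classes
so that $X$ and $Y$ have supports $S\setminus S_1$ and $S\setminus S_2$,
and $g\in S_3$. Let $Z$ be a signed circuit with support
$S\setminus S_3$.

Take any $a\in S_2$ and $b\in S_1$, and contract the elements of
$S\setminus\{a,b,g\}$ in $M|S$ one at a time. No loop appears, because
the dual always contains three pairwise non-parallel elements. The result
is $U_{1,3}$, weighted by the restrictions of $X,Y,Z$. Its relations are
\[
e_g=-X_aX_g\,e_a,\qquad e_g=-Y_bY_g\,e_b,\qquad e_b=-Z_aZ_b\,e_a.
\]
Since $e_a\neq0$ and $X_g=-Y_g$, we obtain $X_aZ_a=Y_bZ_b$. This holds
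for all choices of $a$ and $b$. Replacing $Z$ by $-Z$ if necessary, we
have $Z=X$ on $S_2$ and $Z=Y$ on $S_1$.

\smallskip
\emph{Step 3: elements lying in both circuits.}
Let $f\in S_j$ with $j\geq4$, and suppose that $X_f=Y_f=-Z_f$. Contract
the elements of $S\setminus\{a,b,g,f\}$. By Step 1, the resulting
$U_{2,4}$ is liftable. After changing the signs of some generators, we
may assume that, in the coordinates $(a,b,g,f)$,
\[
X=(+,0,+,+),\qquad Y=(0,+,-,+),\qquad Z=(+,+,0,-).
\]
The corresponding relations are
\begin{equation}
\label{eq:three}
\begin{aligned}
x_ax_g+x_ax_f+x_gx_f+t&=0,\\
-x_bx_g+x_bx_f-x_gx_f+t&=0,\\
x_ax_b-x_ax_f-x_bx_f+t&=0.
\end{aligned}
\end{equation}
Their sum is $q+3t=0$, where $q=x_ax_g-x_bx_g+x_ax_b$. By Proposition
\ref{prop:basic} (2), $q$ is proportional to the quadratic part of the
relation of the fourth circuit $\{a,b,g\}$. The three coefficients of
that quadratic part are signs with product $+1$, whereas those of $q$
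have product $-1$. So the fourth relation is $-q+t=0$. Hence $4t=0$,
which contradicts freeness.

Thus $Z_f\in\{X_f,Y_f\}$ on the support of $Z$, and Proposition
\ref{prop:modular} applies.
\end{proof}

\begin{example}
\label{ex:bad}
Sign the circuits of $U_{2,4}$ by the vectors $X,Y,Z$ of Step 3 together
with $(+,-,-,0)$. The four forms $r_C$ sum to zero, so $A$ has Hilbert
function $(1,4,3)$ and these signs are admissible. The algebra $A$ has
the same Hilbert function and the same NBC bases as the graded VG algebra
of four lines in $\R^2$. Nevertheless, the computation above shows that
$T^1(A)_{-2}=0$.
\end{example}

\subsection{Rescaling a smoothing}
\label{subsec:proofmain}

Let $M$ be simple and nonempty. Let $O$ be the valuation ring of an
algebraic closure of $K((s))$. Its residue field is $K$.

\begin{lemma}
\label{lem:rescale}
Let $\mathcal B$ be a smoothing of $A$, and let
$\xi_i\in\mathcal B\otimes O$ be lifts of the $e_i$. There are a filtered
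algebra $B$ with $\gr B=A$ and lifts $x_i\in\Fil^1B$ of the $e_i$ with
the following properties.
\begin{itemize}
\item[$(1)$] The $x_i$ do not satisfy all the relations \eqref{eq:rel}.
\item[$(2)$] If $\mathcal B$ is symmetric and the $\xi_i$ are odd, then
$B$ is symmetric and the $x_i$ are odd.
\item[$(3)$] If an $O$-algebra map $\mathcal B\otimes O\to O$ kills all
$\xi_i$, then a $K$-algebra map $B\to K$ kills all $x_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The NBC monomials $\xi_S$ form an $O$-basis. Write
$\xi_S\xi_{S'}=\sum_U\gamma_{SS'}^U\xi_U$, and call
$\delta=\#S+\#S'-\#U$ the \emph{drop} of $\gamma_{SS'}^U$. The constants
of nonzero drop lie in the maximal ideal, because $A$ is graded. Some
constant of positive drop is nonzero. Otherwise the $\xi_i$ would be
nonzero nilpotent elements of the geometric generic fiber.

Choose $\lambda\in O$ whose valuation is the minimum of
$\operatorname{val}(\gamma)/\delta$ over the constants $\gamma$ of
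positive drop $\delta$. This minimum is positive. The NBC monomials in
the elements $\xi_i/\lambda$ have structure constants
$\gamma\lambda^{-\delta}\in O$. Let $B$ be the reduction of their
$O$-span modulo the maximal ideal, and let $x_i$ be the class of
$\xi_i/\lambda$.

In $B$, the constants of negative drop vanish, those of drop zero are
the structure constants of $A$, and some constant of positive drop is
nonzero. Hence $B$ is filtered by degree, $\gr B=A$, and $(1)$ holds. In
case $(2)$, all constants of odd drop vanish. In case $(3)$, the nonempty
monomials span an ideal. Both properties pass to $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(1)\Rightarrow(2)$. Take $B=\VG(\M)_K$ and use Proposition
\ref{prop:vg}.

$(2)\Rightarrow(3)$. Extend the Rees algebra of $B$ to $K[[t]]$. After
adjoining $\sqrt t$, its generic fiber is a scalar extension of $B$. The
parity of the degree gives the involution.

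$(3)\Rightarrow(4)$. Since $2$ is invertible, the $e_i$ have odd lifts.
Take $B$ as in Lemma \ref{lem:rescale} (2), and consider its Rees
algebra. If $u=0$, then by Proposition \ref{prop:shape} the $x_i$ satisfy
\eqref{eq:rel}, which contradicts Lemma \ref{lem:rescale} (1). So
$u\neq0$, and reduction modulo $t^2$ gives a nonzero element of
$T^1(A)_{-2}$.

$(4)\Rightarrow(1)$. By Proposition \ref{prop:shape}, a nonzero element
of $T^1(A)_{-2}$ has $u\neq0$, and then all $u_i$ are nonzero. Apply
Proposition \ref{prop:elim}.
\end{proof}

Connectedness is not needed for the equivalence of $(1)$ and $(2)$.

\begin{corollary}
\label{cor:invariant}
Let $M$ be any simple matroid and let $c$ be admissible. Then $c$ is
orientable if and only if $A(M,c)\simeq\gr B$ for a reduced symmetric
filtered algebra $B$. In particular, orientability depends only on the
isomorphism class of the graded algebra $A(M,c)$.
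\end{corollary}

\begin{proof}
In $B$ we have $x_i\neq0$ and $x_i^2=u_i$. If $B$ is reduced, then all
$u_i$ are nonzero, and Proposition \ref{prop:elim} applies. The converse
is Proposition \ref{prop:vg}.
\end{proof}

\section{From graded VG algebras to filtered VG algebras}
\label{sec:filt}

\subsection{Direct reconstruction}

Let $R$ be an integral domain of characteristic different from $2$, and
let $K$ be an algebraic closure of its field of fractions. Given the
abstract graded algebra $G=\grVG(\M)_R$, proceed as follows.
\begin{itemize}
\item[(Step 1)] Choose any reduced symmetric filtered $K$-algebra $B$
with $\gr B\simeq G\otimes_RK$.
\item[(Step 2)] Take the $R$-span of the idempotents of $B$, with the
filtration induced from $B$.
\end{itemize}

\begin{theorem}
\label{thm:direct}
For every simple oriented matroid $\M$, Step 1 can be carried out, and
every choice of $B$ is isomorphic to $\VG(\M)_K$ as a filtered algebra.
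The result of Step 2 is isomorphic to $\VG(\M)_R$ as a filtered
$R$-algebra.
\end{theorem}

\begin{proof}
The algebra $\VG(\M)_K$ is one possible choice. Let $B$ be any choice,
and identify $\gr B$ with $A(M,c)$, where $c$ is given by the signed
circuits. Apply Proposition \ref{prop:shape} to the Rees algebra and set
$t=1$. This gives
\[
B=K[x]/(x_i^2-u_i,\ P_C),
\]
filtered by degree, where $u_i$ is constant on each connected component
of $M$. Since $B$ is reduced, all $u_i$ are nonzero.

Choose one square root $\lambda$ of $u_i$ for each component, and divide
the generators of that component by $\lambda$. Every circuit lies in one
component, and $P_C$ is homogeneous in the variables $y_i$ and $w$. So
the presentation becomes the one with all $u_i=1$. Hence all choices of
$B$ are isomorphic, and $B\simeq\VG(\M)_K=K^\T$. The $R$-span of the
idempotents of $K^\T$ is $R^\T$, and the induced filtration is the VG
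filtration by \eqref{eq:sat}.
\end{proof}

\begin{remark}
The proof allows any identification of $\gr B$ with $A(M,c)$. So every
isomorphism $\grVG(\M)_K\to\grVG(\M')_K$ is induced by a filtered
isomorphism, after rescaling the generators of each component of $M$ by
one scalar.
\end{remark}

\subsection{What the graded VG algebra determines}

Using the Heaviside functions as coordinates, we regard $\T$ as a subset
of $\{0,1\}^E\subset\Z^E$.

\begin{corollary}
\label{cor:iso}
Let $\M$ and $\M'$ be simple oriented matroids on $E$ and $E'$, and let
$R$ be an integral domain of characteristic different from $2$. The
following are equivalent.
\begin{itemize}
\item[$(1)$] $\grVG(\M)_R\simeq\grVG(\M')_R$ as graded $R$-algebras.
\item[$(2)$] $\VG(\M)_\Z\simeq\VG(\M')_\Z$ as filtered rings.
\item[$(3)$] There is an affine isomorphism $\Z^E\to\Z^{E'}$ that maps
$\T$ onto $\T'$.
\end{itemize}
\end{corollary}

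\begin{proof}
A ring isomorphism $\Z^\T\simeq\Z^{\T'}$ comes from a bijection of the
tope sets. The filtration is generated by $\Fil^1_\Z$, which has the
basis $1,h_i$ $(i\in E)$. This gives $(2)\Leftrightarrow(3)$. The
implication $(2)\Rightarrow(1)$ follows by extension of scalars.

Assume $(1)$. By Theorem \ref{thm:direct}, there is a bijection
$\T\simeq\T'$ that preserves $\Fil^1_K$. It suffices to show that a
function $f$ on a tope set, with values in $\{0,1\}\subset\Z$, lies in
$\Fil^1_\Z$ whenever its image over $K$ is $a_0+\sum a_ih_i$.

Recall that the tope graph is connected, and that every $i$ labels one of
its edges \cite[\S4.2]{om}. Along an edge on which $h_i$ increases, $f$
changes by an integer in $\{0,\pm1\}$ whose image in $K$ is $a_i$. These
three integers are distinct in $K$, so the change is an integer $b_i$
depending only on $i$. Thus $f-\sum b_ih_i$ is constant, and
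$f\in\Fil^1_\Z$.
\end{proof}

In particular, condition $(1)$ does not depend on $R$. By \cite{mos}, if
two real arrangements have $3$-plexified complements with isomorphic
rational cohomology rings, then their integral cohomology rings are
isomorphic too. Liu's example \cite{liu} shows that the affine map in
$(3)$ cannot always be chosen to be a symmetry of the cube.

\section{Artinian Orlik--Terao algebras}
\label{sec:aot}

Let $\A$ be an arrangement over $K$ with defining forms $\alpha_i$ and
matroid $M$. Weight each circuit by the coefficients of its dependence
$\sum c_i\alpha_i=0$. This weighting is admissible \cite{ot}, and
$A(M,c)=\AOT(\A)$. The weighting of $M/z$ is that of the forms restricted
to $\alpha_z=0$.

\subsection{Comparison with VG algebras}

\begin{lemma}
\label{lem:regular}
The weighting of $\A$ is orientable if and only if $M$ is regular.
\end{lemma}

\begin{proof}
A regular matroid has a unique representation over $K$, up to a change of
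coordinates and rescaling of the forms \cite[\S6.6]{ox}. A totally
unimodular representation shows that its weighting is orientable.

Conversely, rescale the forms so that the dependences are the signed
circuits of an oriented matroid. Suppose that $M$ has a $U_{2,4}$ minor.
Then the union $S$ of some modular pair has at least four classes $S_j$.
Take $X,Y,a,g,f$ as in Steps 2 and 3 of the proof of Proposition
\ref{prop:elim}, without the assumption on the signs at $f$, and let $Z$
be given by Proposition \ref{prop:modular}.

The dependence $X+Y$ vanishes at $g$ and agrees with $Z$ at $a$. Hence
$X+Y=Z$ over $K$. As $Z_f\in\{X_f,Y_f\}$, one of $X_f,Y_f$ is zero, which
is absurd. Thus $M$ is binary. A binary matroid representable in
characteristic different from $2$ is regular \cite[\S6.6]{ox}.
\end{proof}

Combining the lemma with Corollary \ref{cor:invariant}, we obtain the
following.

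\begin{corollary}
\label{cor:regular}
The graded algebra $\AOT(\A)$ is isomorphic to $\grVG(\M)_K$ for some
oriented matroid $\M$ if and only if the matroid of $\A$ is regular.
\end{corollary}

\subsection{Smoothings without symmetry}

From now on $K=\C$. We need Lemma \ref{lem:key} (1) in one more degree.
For $\beta=\lambda\alpha_i$ with $\lambda\neq0$, put
$[\beta]=e_i/\lambda\in\AOT(\A)$. With this notation,
$y_i=[c_i\alpha_i]$.

\begin{lemma}
\label{lem:sharp}
Let $\beta_1,\dots,\beta_m$ be nonzero multiples of defining forms, with
$\sum\beta_j=0$. Let $L\in\AOT(\A)_d$, where $d$ is less than the
dimension of the span of the $\beta_j$. If $[\beta_j]L$ is independent of
$j$, then $L=0$.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$ and $L\neq0$, then all $\beta_j$ are
equal, which contradicts $\sum\beta_j=0$.

Let $d>0$ and $z\in E$. Restrict to $\alpha_z=0$ those $\beta_j$ that are
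not proportional to $\alpha_z$. The restrictions sum to zero and span a
space of dimension greater than $d-1$. The induction hypothesis applies
to $\rho_zL$, so $\rho_zL=0$ for every $z$.

If $L\neq0$, choose a minimal $S$ with $L\in A(M|S)$, and take $z\in S$.
By Proposition \ref{prop:basic} (4), the residue of $L$ in $A((M|S)/z)$
is nonzero. By Proposition \ref{prop:basic} (2), it remains nonzero in
$A(M/z)$. This is a contradiction.
\end{proof}

\begin{theorem}
\label{thm:nonsm}
Let $\A$ be a nonempty complex arrangement. Suppose that the following
hold for every $z\in E$.
\begin{itemize}
\item[$(a)$] Any two elements of $E\setminus z$ are joined by a chain of
circuits whose closures do not contain $z$, consecutive circuits having
an element in common.
\item[$(b)$] Some flat not containing $z$ is non-binary.
\end{itemize}
Then $\AOT(\A)$ has no smoothing.
\end{theorem}

\begin{proof}
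Put $A=\AOT(\A)$. The assumptions imply that $M$ is connected and
non-binary. Let $B$ be any filtered algebra with $\gr B=A$, and let
$x_i\in\Fil^1B$ lift the $e_i$. By completing squares, we can add
constants to the $x_i$ so that
\begin{equation}
\label{eq:q}
x_i^2=\sum_{z\neq i}q_{iz}x_z+u_i\qquad(q_{iz},u_i\in\C).
\end{equation}
We show in two steps that these $x_i$ satisfy \eqref{eq:rel}. For
homogeneous $f\in I$ of degree $d$, let $\varphi(f)\in A_{d-1}$ be the
class of $f(x)\in\Fil^{d-1}B$. Then $\varphi:I\to A$ is $\C[e]$-linear.

\smallskip
\emph{Step 1: all $q_{iz}$ vanish.}
Fix $z$, and put $\psi=\rho_z\circ\varphi$ on the relations not involving
$e_z$. This map has degree $-2$, takes values in $A(M/z)$, and is linear
over $\C[e_i\mid i\neq z]$. We have $\psi(e_i^2)=q_{iz}$.

Let $C$ be a circuit of size $k$ with $z\notin\cl(C)$. It is also a
circuit of $M/z$, with the same weights. Apply $\psi$ to the differences
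of the identities \eqref{eq:syz}, and use Lemma \ref{lem:key} (2) in
$A(M/z)$. We find that $q_{iz}/c_i^2$ has a common value $v$ on $C$, and
\begin{equation}
\label{eq:psi}
\psi(\sigma_{k-1}(C))=-v\,\sigma_{k-3}(C).
\end{equation}
By $(a)$, the numbers $q_{iz}$ $(i\neq z)$ are either all zero or all
nonzero.

By $(b)$, there is a connected non-binary flat $F\not\ni z$. We have
$(M/z)|F=M|F$, so $A(M|F)$ is a subalgebra of $A(M/z)$. By
\eqref{eq:psi}, $\psi$ maps the defining ideal of $A(M|F)$ into this
subalgebra. It therefore defines an element of $T^1(A(M|F))_{-2}$. This
space is zero by Theorem \ref{thm:main} and Lemma \ref{lem:regular}.
Hence $q_{iz}=0$ for $i\in F$, and so for all $i\neq z$.

\smallskip
\emph{Step 2: the remaining terms vanish.}
Now $\varphi(e_i^2)=0$ for all $i$. Let $C$ be any circuit of size $k$.
By \eqref{eq:syz}, the element $y_i\,\varphi(\sigma_{k-1}(C))$ is
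independent of $i\in C$. Lemma \ref{lem:sharp} gives $\varphi(r_C)=0$.
Thus $\varphi=0$.

Consequently, taking the class of $f(x)$ in $A_{d-2}$ defines an element
of $T^1(A)_{-2}$. This space is again zero, so $x_i^2=0$ for all $i$. If
$r_C(x)$ were nonzero, its leading class $L$ would have degree at most
$k-2$, and $y_iL$ would be independent of $i$ by \eqref{eq:syz}. This
contradicts Lemma \ref{lem:sharp}. So the $x_i$ satisfy \eqref{eq:rel}.

\smallskip
\emph{Step 3: conclusion.}
Suppose that $\mathcal B$ is a smoothing of $A$. Since $\mathcal B$ is
finite and free over $\C[[s]]$, there is an $O$-algebra map
$\mathcal B\otimes O\to O$. It sends lifts of the $e_i$ into the maximal
ideal, so we can choose lifts $\xi_i$ in its kernel. Take $B$ and $x_i$
as in Lemma \ref{lem:rescale}.

By the previous steps, there are constants $a_i$ such that the $x_i-a_i$
satisfy \eqref{eq:rel}. In particular, they are nilpotent. The map
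$B\to\C$ of Lemma \ref{lem:rescale} (3) then shows that all $a_i=0$. This
contradicts Lemma \ref{lem:rescale} (1).
\end{proof}

\begin{example}
\label{ex:monomial}
Let $r\geq2$ and $n\geq3$. The reflection arrangement of $G(r,1,n)$ has
the forms $z_i$ and $z_i-\zeta z_j$ with $\zeta^r=1$. The forms not
involving $z_i$ make up a connected flat $F_i$. It is non-binary, because
it contains a rank $2$ flat with $r+2$ elements. By symmetry, it is
enough to check $(a)$ and $(b)$ for two forms.

For $z_1$, use the flat $F_1$. Each remaining form $z_1-\zeta z_j$ is
joined to $F_1$ by the circuit
$\{z_1-\zeta z_j,\ z_j-z_l,\ z_1-\zeta z_l\}$, where $l\neq1,j$. This
circuit does not span $z_1$.

For $z_1-z_2$, use the flats $F_1$ and $F_2$, which share $z_3$. Each
remaining form $z_1-\zeta z_2$ with $\zeta\neq1$ is joined to them by the
circuit $\{z_1-\zeta z_2,\ z_2-z_3,\ z_1-\zeta z_3\}$, which does not
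span $z_1-z_2$.

Hence $\AOT(\A)$ is not smoothable. For instance, the Coxeter arrangement
$B_3$ gives two algebras of dimension $48$ whose presentations differ
only in the absolute values of the weights. The graded VG algebra is
smoothable, and the Artinian Orlik--Terao algebra is not.
\end{example}

\subsection{Concluding remarks}
\label{subsec:conc}

The symmetry assumption in Theorem \ref{thm:main} excludes deformations
of degree $-1$. We have controlled these deformations only in the
situation of Theorem \ref{thm:nonsm}, and the following remains open.

\begin{question}
If $\AOT(\A)$ is smoothable, must the matroid of $\A$ be regular? If $c$
is an admissible weighting by signs and $A(M,c)$ is smoothable, must $c$
be an orientation?
\end{question}

In characteristic $2$, the involution $\iota$ is trivial and the
obstruction $4t$ in the proof of Proposition \ref{prop:elim} vanishes.
Our method therefore says nothing about \cite[Question 5.7]{yy}.

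\end{document}
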